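# Speed limit of topological chiral transport in a flux-driven rhombic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic modulation of the flux in a rhombic chain carries two pseudospin species in opposite directions by a quantized distance. We determine how fast this can be done. For hopping amplitude $J$ and one orbital of each species per $L$ plaquettes, the optimal velocity of site-to-site transport is $v_L=(2\sqrt2JL/\pi)\sin(\pi/2L)$. No choice of time-dependent phases, reduced amplitudes or on-site potentials exceeds it. Switching the fluxes alone approaches it with arbitrarily small error. At equal density, $v_L$ is $\sqrt{26}\approx5.1$ times the velocity of the flux-swapping protocol realized with ultracold atoms, and $\sqrt2$ times that of a recent photonic protocol. We also bound the Floquet winding number of any one-dimensional lattice by the coupling across a single cut, and give a four-step drive of the rhombic chain that approaches this bound.

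**Introduction.** The speed at which a state can be moved through a lattice is a central concern of quantum control, especially when coherence lasts only a few hopping times. Quantized transport was first found in adiabatic pumps [1]. Floquet driving removes the need for adiabaticity and produces helical bands with nonzero winding numbers [2,3].

The rhombic chain is a natural host for such bands, because a flux $\pi$ confines particles to Aharonov–Bohm (AB) cages [4]. Li *et al.* [5] realized chiral transport in a momentum lattice of $^{87}$Rb atoms by periodically exchanging two staggered fluxes. The fastest member of their family of protocols advances $\sqrt{8/13}\,J/\pi\approx0.25J$ plaquettes per unit time. Cáceres-Aravena *et al.* [6] recently reached $2J/\pi\approx0.64J$ by alternating two fully caged photonic lattices.

For two-band chains, exact finite-frequency pumps are known [7], as are time-optimal controls of a single Bloch state under a quadratic constraint on the couplings [8]. Kang and Nagaosa [9] bound the pumping rate of a simple chain, and their bound gives $\sqrt2J$ for the rhombic chain at zero flux. These results leave open the largest velocity that flux modulation can achieve.

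In this work, we determine that velocity for every spacing of the transported orbitals. Two separate inequalities give the upper bound, one for the densest packing and one for all others. To approach the bound, we use the AB cages as universal gates and let the atoms travel at zero flux. We then derive the corresponding limit on the Floquet winding number. All results are analytical and concern noninteracting particles.

**Driving the rhombic lattice.** We set $\hbar=1$ and measure lengths in plaquettes. The Hamiltonian is

$$
\begin{aligned}
H(t)=W(t)-\sum_n\big(&J_{n,1}|B_n\rangle\langle A_n|+J_{n,2}|C_n\rangle\langle A_n|\\
&+J_{n,3}|A_{n+1}\rangle\langle B_n|+J_{n,4}|A_{n+1}\rangle\langle C_n|+\text{H.c.}\big).
\end{aligned}\tag{1}
$$

A *drive* is any piecewise continuous choice of complex $J_{n,m}(t)$ with $|J_{n,m}|\le J$, together with a bounded $W(t)$ made of on-site potentials and $B_n$–$C_n$ couplings. It may have any spatial period $\Lambda$.

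A *flux drive* uses only the control of Ref. [5]:

$$W=0,\qquad J_{n,1}=J_{n,2}=J_{n,3}=J,\qquad J_{n,4}=Je^{-i\phi_n(t)}.$$

Fix an integer $L\ge1$. The pseudospin orbitals are $|{\uparrow_j}\rangle=|A_{jL}\rangle$ and $|{\downarrow_j}\rangle=|A_{jL+1}\rangle$, except that $|{\downarrow_j}\rangle=|C_j\rangle$ when $L=1$. Reference [5] corresponds to $L=2$.

Let $U$ be the evolution over one period $T$, and let $d$ be a positive integer. The drive produces chiral transport with error $\epsilon$ and velocity $v=Ld/T$ if, for all $j$,

$$
\big\|U|{\uparrow_j}\rangle-|{\uparrow_{j+d}}\rangle\big\|\le\epsilon,\qquad
\big\|U|{\downarrow_j}\rangle-|{\downarrow_{j-d}}\rangle\big\|\le\epsilon .\tag{2}
$$

**Theorem 1.** *Let $0\le\epsilon<1$ and*

$$
v_L=\frac{2\sqrt2\,JL}{\pi}\sin\frac{\pi}{2L}.\tag{3}
$$

*(a) Every drive that satisfies the first condition in Eq. (2), even up to $j$-dependent phases, obeys $(1-\epsilon)v\le v_L+\sqrt2J\epsilon$.*

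*(b) For every $\epsilon>0$ there is a piecewise constant flux drive that satisfies both conditions with $v\ge(1-\epsilon)v_L$.*

The proof of (a) applies equally to orbitals localized on $B_n$–$C_n$ pairs, such as those of Ref. [6]. The velocities compare as follows.

| Scheme | $L$ | $v/J$ | Transfer error |
|---|---|---|---|
| Ref. [6] | 1 | $2/\pi\approx0.637$ | zero |
| Theorem 1 | 1 | $2\sqrt2/\pi\approx0.900$ | arbitrarily small |
| Ref. [5] | 2 | $\sqrt{8/13}/\pi\approx0.250$ | zero |
| Theorem 1 | 2 | $4/\pi\approx1.273$ | arbitrarily small |
| Theorem 1 | $\to\infty$ | $\sqrt2\approx1.414$ | arbitrarily small |

**Current bound and cut bound.** Let $X$ equal $n$ on $A_n$ and $n+\frac12$ on $B_n$ and $C_n$. The velocity operator $V=i[H,X]$ does not involve $W$. We write $\operatorname{tr}$ for the trace per plaquette of a periodic operator.

**Lemma 1.** *We have $\|V\|\le\sqrt2J$. If $P$ is a spatially periodic projector with density $\rho=\operatorname{tr}P\le\frac12$, then*

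$$
|\operatorname{tr}PV|\le\frac{2\sqrt2J}{\pi}\sin\frac{\pi\rho}{2}.\tag{4}
$$

This is a flux-phase inequality in the sense of Lieb [10]. At these densities, no flux pattern carries more current than zero flux. The proof is in Sec. S1.

*Proof of Theorem 1(a) for $L\ge2$.* The displacement operator is

$$Y=U^\dagger XU-X=\int_0^TU(t)^\dagger V(t)U(t)\,dt ,$$

so $\|Y\|\le\sqrt2JT$. Let $P$ project onto the $\uparrow$ orbitals, so that $\rho=1/L$. Applying Lemma 1 to $U(t)PU(t)^\dagger$ gives $\operatorname{tr}PY\le Tv_L/L$.

Write $|\psi\rangle=U|{\uparrow_j}\rangle=e^{i\chi}|{\uparrow_{j+d}}\rangle+|e\rangle$ with $\|e\|\le\epsilon$. Since $(X-jL)|\psi\rangle=UY|{\uparrow_j}\rangle$,

$$
\langle{\uparrow_j}|Y|{\uparrow_j}\rangle=Ld\,e^{-i\chi}\langle{\uparrow_{j+d}}|\psi\rangle+\langle e|UY|{\uparrow_j}\rangle\ge Ld(1-\epsilon)-\sqrt2JT\epsilon .
$$

The average of the left side over $j$ is $L\operatorname{tr}PY\le Tv_L$, which proves the claim. ∎

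This argument cannot work for $L=1$, because Eq. (4) is false at $\rho=1$. At flux $\pi$, the operator $V$ has flat bands at $0$ and $\pm J$. Filling the top one gives the current $J>v_1$. We must show that such a current cannot be sustained.

Cut the lattice in two. Let $\Pi$ project onto the right half, and let $H_c=\Pi H(1-\Pi)$. Describe $d$ orthonormal initial states by an isometry $F$ from $\mathbb C^d$. The matrix $M(t)=F^\dagger U(t)^\dagger\Pi U(t)F$ has eigenvalues $\sin^2\vartheta_i$ with $\vartheta_i\in[0,\pi/2]$. Put $\Theta(t)=\sum_i\vartheta_i$.

**Lemma 2.** *In any lattice, with $\|\cdot\|_1$ the trace norm,*

$$
|\Theta(T)-\Theta(0)|\le\int_0^T\|H_c(t)\|_1\,dt.\tag{5}
$$

*Proof.* The images under $U(t)F$ of the eigenvectors of $M$ have the form $\cos\vartheta_i|l_i\rangle+\sin\vartheta_i|r_i\rangle$. The $l_i$ are orthonormal states on the left and the $r_i$ are orthonormal states on the right, where we omit those with zero coefficient. In this eigenbasis,

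$$\dot M_{ii}=2\sin\vartheta_i\cos\vartheta_i\operatorname{Im}\langle r_i|H_c|l_i\rangle .$$

For $\eta>0$, define $h_\eta(z)=\frac12\int_0^z[z'(1-z')+\eta]^{-1/2}dz'$. Then

$$
\Big|\frac{d}{dt}\operatorname{Tr}h_\eta(M)\Big|=\Big|\sum_ih_\eta'(\sin^2\vartheta_i)\dot M_{ii}\Big|\le\sum_i|\langle r_i|H_c|l_i\rangle|\le\|H_c\|_1 .
$$

Integrate over time and let $\eta\to0$, so that $h_\eta(z)\to\arcsin\sqrt z$. ∎

Lemma 2 is a many-orbital relative of the Mandelstam–Tamm bound [11]. Sums of principal angles are known to define a metric on subspaces [12]. Related speed limits exist for the largest angle [13] and for routing through bottlenecks [14].

*Proof of Theorem 1(a) for $L=1$.* Cut the two bonds to the right of $A_0$. Then $H_c$ has rank at most one, and $\|H_c\|_1\le\sqrt2J$.

Let $F$ consist of the $d$ orbitals $\uparrow_j$ immediately to the left of the cut, so that $\Theta(0)=0$. Their targets, including the phases, form an isometry $F'$ into the right half. Equation (2) gives

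$$\sum_i\sin\vartheta_i(T)=\|\Pi UF\|_1\ge\operatorname{Re}\operatorname{Tr}F'^\dagger UF\ge d(1-\epsilon^2/2).$$

By convexity of $\arcsin$,

$$\Theta(T)\ge d\arcsin(1-\epsilon^2/2)\ge\tfrac\pi2d(1-\epsilon).$$

Lemma 2 now yields $(1-\epsilon)d/T\le2\sqrt2J/\pi=v_1$. ∎

**Optimal chiral transport.** We first turn the cages into gates. Define

$$|n,\pm\rangle=\frac{|B_n\rangle\pm|C_n\rangle}{\sqrt2},\qquad
|p_n\rangle=\frac{|n,+\rangle+|n-1,-\rangle}{\sqrt2},\qquad
|u_n\rangle=\frac{|n,+\rangle-|n-1,-\rangle}{\sqrt2}.$$

When all fluxes equal $\pi$, the Hamiltonian is $H_\pi=-2J\sum_n(|p_n\rangle\langle A_n|+\text{H.c.})$. Its evolution is the identity at every multiple of $\pi/J$.

Changing $\phi_n$ adds the term $-J(1+e^{-i\phi_n})|A_{n+1}\rangle\langle C_n|+\text{H.c.}$ With $w_n=(u_n+u_{n+1})/\sqrt2$, we have $C_n=(p_n-p_{n+1})/2+w_n/\sqrt2$. The added term therefore acts only within the $H_\pi$-invariant space

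$$\mathcal K_n=\operatorname{span}\{A_n,A_{n+1},p_n,p_{n+1},w_n\}.$$

**Lemma 3.** *There is a time $\tau_0$ in which any gate in $SU(\mathcal K_n)\cong SU(5)$ can be realized exactly by a piecewise constant $\phi_n(t)$. The evolution is the identity on the orthogonal complement. Gates on non-overlapping pairs $\{n,n+1\}$ can run simultaneously.*

We call a finite sequence of such gate layers a *circuit*. The inverse of a circuit is a circuit.

For a $\Lambda$-periodic operator with Bloch matrix $G(k)$, put $\|G\|_2^2=\int\frac{dk}{2\pi}\operatorname{Tr}G^\dagger G$. This norm is invariant under multiplication by periodic unitaries. It also bounds $\|G\psi\|$ for every single-site state $\psi$.

**Lemma 4.** *For $\Lambda\ge2$, every measurable map $k\mapsto G(k)\in SU(3\Lambda)$ is a $\|\cdot\|_2$-limit of $\Lambda$-periodic circuits.*

Introduce the pseudospin plane waves $|\kappa,\sigma\rangle=\sum_je^{i\kappa j}|\sigma_j\rangle$ with $\kappa\in[-\pi,\pi)$. In this basis, the desired transport is $e^{-id\kappa\sigma_z}$.

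**Lemma 5.** *Let $f(\kappa)$ have modulus one and total variation $\mathcal V$ on the circle, and let $\epsilon>0$. There is a $2L$-periodic circuit that acts on each $|\sigma_j\rangle$ as $\operatorname{diag}(f,\bar f)$ does, up to an error $\epsilon/2$. Its duration is at most $2L\tau_0(128\,\mathcal V/\epsilon^4+3)$.*

These three lemmas are proved in Secs. S2–S4.

The protocol alternates encoding, free flight and decoding. Encoding into fast wave packets is an idea from spin-chain communication [15]. Cancelling dispersion by sweeping the Brillouin zone was used for adiabatic pumps in Ref. [16].

*Proof of Theorem 1(b).*

*Step 1: free flight.* At zero flux, the states $|n,-\rangle$ decouple. The remaining states $\dots,A_n,|n,+\rangle,A_{n+1},\dots$ form a uniform chain $H_0$ with dispersion $-2\sqrt2J\cos q$. The momenta $q=\pm\pi/2+\kappa/2L$ with $\kappa\in[-\pi,\pi)$ fill two disjoint windows. Their energies are $\pm E(\kappa)$, where

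$$
E(\kappa)=2\sqrt2J\sin\frac{\kappa}{2L},\qquad \frac1{2\pi}\int_{-\pi}^{\pi}E'(\kappa)\,d\kappa=\frac{v_L}{L}.\tag{6}
$$

*Step 2: encoding.* Choose an even $N$ and set $\Lambda=NL$. For $m=0,\dots,N-1$, let $\kappa_m$ be $\kappa+2\pi m/N$ reduced to $[-\pi,\pi)$. Map $|\kappa,\uparrow\rangle$ and $|\kappa,\downarrow\rangle$ to the plane waves with $q=\pi/2+\kappa_m/2L$ and $q=-\pi/2+\kappa_m/2L$, respectively.

Since $2\Lambda q\equiv N\kappa\pmod{2\pi}$, this map conserves the Bloch momentum $k=N\kappa$ of the $\Lambda$-cell. At each $k$, it sends $2N$ orthonormal vectors to $2N$ orthonormal vectors in $\mathbb C^{3\Lambda}$. Because $2N<3\Lambda$, it extends to a measurable $G_m(k)\in SU(3\Lambda)$.

For any flight time $s$, the following product acts on the pseudospin orbitals as

$$
\prod_{m=0}^{N-1}G_m^\dagger e^{-iH_0s}G_m=e^{-is\Sigma(\kappa)\sigma_z},\qquad\Sigma(\kappa)=\sum_mE(\kappa_m).\tag{7}
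$$

By Lemma 4, we may replace each $G_m$ by a circuit within distance $\epsilon/4N$. This changes the product by at most $\epsilon/2$, for every $s$. The total duration $T_e$ of these circuits and their inverses depends on $N$ and $\epsilon$ but not on $s$.

*Step 3: removing the dispersion.* Each of the $N$ equal subintervals of $[-\pi,\pi)$ contains exactly one $\kappa_m$. Hence $\Sigma'$ differs from $Nv_L/L$ by at most the total variation of $E'$, which is less than $3J$.

Set $s=Ld/(Nv_L)$ and $f(\kappa)=e^{i[s\Sigma(\kappa)-d\kappa]}$. This function has at most $N$ jumps on the circle, and $|f'|\le3Js$ elsewhere. Therefore $\mathcal V\le6\pi Js+2N$.

Multiplying Eq. (7) by $\operatorname{diag}(f,\bar f)$ gives exactly $e^{-id\kappa\sigma_z}$. Appending the circuit of Lemma 5 thus establishes Eq. (2), with total error at most $\epsilon/2+\epsilon/2$.

*Step 4: timing.* The period obeys

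$$T\le Ns+T_e+2L\tau_0\big[128(6\pi Js+2N)/\epsilon^4+3\big],$$

and $Ns=Ld/v_L$. At fixed $N$, it follows that

$$
\limsup_{d\to\infty}\frac{v_L}{v}\le1+\frac{1536\pi LJ\tau_0}{N\epsilon^4}.
$$

Choosing first $N$ and then $d$ large gives $v\ge(1-\epsilon)v_L$. ∎

**Floquet winding numbers.** The topological content of chiral transport is a winding number [2,3,5]. Suppose that the Bloch Floquet operator $U_k$ preserves a smooth periodic family of rank-$r$ projectors $P_k$. Let $u_k$ be its restriction in a smooth periodic frame. Then

$$\nu=\frac1{2\pi i}\oint dk\,\operatorname{Tr}\big[u_k\partial_ku_k^\dagger\big].$$

**Theorem 2.** *In any periodic one-dimensional lattice with finite-range hopping, and for any cut,*

$$
|\nu|\le\frac2\pi\int_0^T\|H_c(t)\|_1\,dt.\tag{8}
$$

*For the rhombic chain, this gives $|\nu|/T\le2\sqrt2J/\pi$. The constant is optimal: it is approached by four-step drives with all $|J_{n,m}|=J$, $W=0$ and $\nu=\pm1$.*

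At zero flux, this is smaller than the bound of Ref. [9] by the factor $2/\pi$. It also holds at every other flux.

*Proof of the bound.* By reflection, we may take $\nu>0$. Let $Q_-$ and $Q_+$ project onto the Wannier functions of the frame in the cells left and right of the cut. These functions decay faster than any power, so

$$K_c=\|\Pi Q_-\|_1+\|(1-\Pi)Q_+\|_1<\infty .$$

We use the Gohberg–Krein theorem [17]: a block Toeplitz operator with a continuous invertible symbol is Fredholm, and its index is, up to orientation, the winding number of the determinant of the symbol. Thus $Q_-U^mQ_-$, acting on the range of $Q_-$, has index $m\nu$. The sign is fixed by the right shift $u_k=e^{-ik}$.

The kernel of this operator therefore contains $m\nu$ orthonormal states. They lie in the range of $Q_-$, and $U^m$ maps them into the range of $Q_+$. Apply Lemma 2 to these states. The inequalities $\vartheta\le\frac\pi2\sin\vartheta$ and $\frac\pi2-\vartheta\le\frac\pi2\cos\vartheta$ give

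$$\tfrac\pi2(m\nu-K_c)\le\Theta(mT)-\Theta(0)\le m\int_0^T\|H_c\|_1dt .$$

Letting $m\to\infty$ proves Eq. (8).

*Proof of optimality.* Take $J_{n,1}=J_{n,2}=Je^{i(\alpha-\delta/2)}$ and $J_{n,3}=J_{n,4}=Je^{-i(\alpha+\delta/2)}$. The flux vanishes and the states $|n,-\rangle$ decouple. With Bloch phases $e^{ikX}$, the remaining block is

$$H_k=-2\sqrt2J\cos\frac{k+\delta}{2}\,\sigma_\alpha,\qquad\sigma_\alpha=\sigma_x\cos\alpha+\sigma_y\sin\alpha .$$

Fix $\alpha_0,\delta_0\in(0,\pi/2)$, and put $a=\pi/[4\cos(\delta_0/2)]$ and $b=\operatorname{arccot}(\cos\alpha_0)$. Apply in turn

$$(\alpha,\delta)=(0,\delta_0),\ (\alpha_0,0),\ (0,-\delta_0),\ (\alpha_0,0),$$

for the durations $a,b,a,b$ in units of $1/(2\sqrt2J)$. The period is

$$
T=\frac{a+b}{\sqrt2J}\ \longrightarrow\ \frac{\pi}{2\sqrt2J}\qquad(\alpha_0,\delta_0\to0).\tag{9}
$$

It remains to show that $\nu=\pm1$. Write $c=\cos(k/2)$ and $\mu=\frac\pi2\tan(\delta_0/2)\sin(k/2)$ for $k\in(-\pi,\pi]$. Then $U_k=RZ_-RZ_+$, with $R=e^{ibc\sigma_{\alpha_0}}$ and $Z_\pm=e^{i(\pi c/4\mp\mu/2)\sigma_x}$. Multiplying out,

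$$
R^{-1}U_k=e^{i\pi c\sigma_x/2}\big[\cos(bc)+i\sin(bc)\cos\alpha_0\,\sigma_x\big]+i\sin(bc)\sin\alpha_0\,e^{i\mu\sigma_x}\sigma_y .\tag{10}
$$

Compare the part that anticommutes with $\sigma_x$ with that of $\pm R^{-1}$. It shows that $U_k=\pm1$ requires $\sin(bc)(e^{i\mu\sigma_x}\pm1)=0$. Since $b<\pi/2$ and $|\mu|<\pi/2$, this leaves only two points.

- At $k=0$, the relation $\cos b=\sin b\cos\alpha_0$ gives $U_0=-1$. The anticommuting part of $R^{-1}(U_k+1)$ is proportional to $e^{i\mu\sigma_x}-1$, so it vanishes to exactly first order in $k$.
- At $k=\pi$, we have $U_\pi=1$. The commuting part of $R^{-1}(U_k-1)$ is $ic(\pi/2+2b\cos\alpha_0)\sigma_x+O(c^2)$, which also vanishes to exactly first order.

In a $2\pi$-periodic basis, we can therefore write $U_k=u_0(k)+i\sin k\;\mathbf m(k)\cdot\boldsymbol\sigma$, with $\mathbf m$ smooth, periodic and nowhere zero. The smooth projectors $(1\pm\hat{\mathbf m}\cdot\boldsymbol\sigma)/2$ carry the eigenvalues $u_0\pm i|\mathbf m|\sin k$.

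Each eigenvalue runs from $-1$ to $1$ through one half-plane and returns through the other. The two winding numbers are thus $+1$ and $-1$. ∎

For example, $\alpha_0=\delta_0=\pi/6$ gives $1/T\approx0.85J$, which is 94% of the limit. The winding rates of Refs. [5] and [6] are $0.125J$ and $0.64J$. The four-step drive needs phases on all bonds. It quantizes the center-of-mass displacement of its Wannier states exactly, but allows them to spread.

**Conclusion.** We have shown that Eq. (3) is the optimal velocity of chiral transport in the rhombic chain, and that the flux control of Ref. [5] suffices to approach it. We have also found the largest Floquet winding number per unit time.

Theorem 1(b) is an asymptotic statement. The periods in our construction grow as the error decreases, and the gate pulses are shown to exist without being listed. We have not determined whether $v_L$ can be approached with exactly zero error. The optimal velocity at densities strictly between $\frac12$ and $1$, and the effect of interactions, also remain open.

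## Supplemental Material

### S1. Proof of Lemma 1

The operator $V$ has the same bonds as Eq. (1), with amplitudes of modulus at most $J/2$. Both $\|V\|$ and $|\operatorname{tr}PV|$ are convex in each amplitude, so we may take all moduli equal to $J/2$. Since $-V$ has the same form as $V$, it suffices to bound $\operatorname{tr}PV$ from above.

On the $A$ sublattice, $V^2=J^2(1+K)$. Here $K$ is tridiagonal with zero diagonal. After a gauge transformation, its off-diagonal entries are $\gamma_n/2$, with periodic $\gamma_n\in[0,1]$. The nonzero spectrum of $V$ is that of $\pm J\sqrt{1+K}$, so $\|V\|\le\sqrt2J$.

Put $k_0=\pi\rho\le\pi/2$, $x_0=\cos k_0$ and $\xi_0=\sqrt{1+x_0}$, and let $f(x)=(\sqrt{1+x}-\xi_0)_+$. Then

$$\operatorname{tr}PV\le J\xi_0\rho+\operatorname{tr}(V-J\xi_0)_+=J\xi_0\rho+J\operatorname{tr}f(K).$$

Let $K_0$ be the matrix with all $\gamma_n=1$. For any function $f$, write $\bar f=\operatorname{tr}f(K_0)=\frac1\pi\int_0^\pi f(\cos k)\,dk$. It suffices to prove that $\operatorname{tr}f(K)\le\bar f$, because

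$$\xi_0\rho+\bar f=\frac1\pi\int_0^{k_0}\sqrt{1+\cos k}\,dk=\frac{2\sqrt2}{\pi}\sin\frac{k_0}2 .$$

Decompose $2\xi_0f=g-h$, with $g(x)=(x-x_0)_+$ and $h=f^2$. Both functions are convex, since $h'=(1-\xi_0/\xi)_+$ with $\xi=\sqrt{1+x}$. Let $\eta$ be the spatial average of $1-\gamma_n$. We will show that

$$
\operatorname{tr}h(K)\ge\bar h-\tfrac3{10}\eta\bar g,\qquad \operatorname{tr}g(K)\le\bar g-\tfrac3{10}\eta\bar g.\tag{S1}
$$

Subtracting these gives the claim.

*The first inequality.* For $x\ge x_0\ge0$, we have $\xi_0\ge1$ and $x=\xi^2-1$. Hence

$$xh'(x)=\frac{x(x-x_0)}{\xi(\xi+\xi_0)}\le\Big(1-\frac1\xi\Big)g(x)\le\frac3{10}g(x).$$

The map $K\mapsto\operatorname{tr}h(K)$ is convex, and $h'(K_0)$ is translation invariant. Therefore

$$\operatorname{tr}h(K)\ge\bar h+\operatorname{tr}[h'(K_0)(K-K_0)]=\bar h-\eta\,\overline{xh'}\ge\bar h-\tfrac3{10}\eta\bar g .$$

*The second inequality.* Within one period, keep bond $n$ at full strength with probability $\gamma_n$ and delete it otherwise. Repeat this pattern periodically. The average of the resulting matrices is $K$, and the mean density of deleted bonds is $\eta$.

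Each realization is either $K_0$ or a direct sum of uniform open segments, one per deleted bond. By convexity of $\operatorname{tr}g$, it suffices to show that a segment of $m\ge1$ sites obeys

$$S\equiv\sum_{i=1}^mg(\cos i\beta)\le\Big(m-\frac3{10}\Big)\bar g,\qquad\beta=\frac{\pi}{m+1}.$$

Let $I=\pi\bar g=\sin k_0-k_0x_0=\int_0^{k_0}k\sin k\,dk$. Since $(m+1)\bar g=I/\beta$ and $5\pi/12>13/10$, it is enough to prove

$$
I/\beta-S\ge\tfrac5{12}I.\tag{S2}
$$

If $\beta\ge k_0$, then $S=0$, and Eq. (S2) follows from $\beta\le\pi/2$.

Otherwise $\beta<k_0$, and so $\beta\le\pi/3$. Put $y=(\lfloor k_0/\beta\rfloor+\frac12)\beta$, which is at most $3k_0/2$. Summing the cosines gives

$$S=\frac{\sin y-x_0y}{\beta}-\frac{1-x_0}2+\Big[\frac1{2\sin(\beta/2)}-\frac1\beta\Big]\sin y .$$

On $[0,\pi]$, the function $\sin y-x_0y$ has its maximum $I$ at $y=k_0$. The bracket divided by $\beta$ is a power series with positive coefficients. At $\beta=\pi/3$ it equals $(3/\pi)(1-3/\pi)<1/23$. Hence

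$$I/\beta-S\ge\frac{1-x_0}2-\frac{\beta\sin y}{23}.$$

The ratio $I/(1-x_0)$ is the mean of $k$ on $[0,k_0]$ with weight $\sin k$. It is at most $2k_0/3$, because $\sin k/k$ decreases. It is also at most $1$, its value at $k_0=\pi/2$. There are two cases.

- If $k_0\le6/5$, then $1-x_0\ge0.44k_0^2$, and
$$\frac{1-x_0}2-\frac{5I}{12}\ge\frac{1-x_0}6\ge0.073k_0^2>\frac{3k_0^2}{46}\ge\frac{\beta\sin y}{23}.$$
- If $k_0>6/5$, then $1-x_0>0.63$, and
$$\frac{1-x_0}2-\frac{5I}{12}\ge\frac{1-x_0}{12}>0.052>\frac\pi{69}\ge\frac{\beta\sin y}{23}.$$

This proves Eq. (S2), and with it the lemma. ∎

### S2. Proof of Lemma 3

Abbreviate $A=A_n$, $A'=A_{n+1}$ and $C=C_n$. Write $p_n=C/2+a$ and $p_{n+1}=-C/2+b$. Then $a,b\perp C$, with $\langle a|a\rangle=\langle b|b\rangle=\frac34$ and $\langle a|b\rangle=\frac14$. With $e=a-3b\neq0$, the vectors $A,A',C,a,e$ form an orthogonal basis of $\mathcal K_n$.

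Use the flux values $\phi_n=\pm\pi/4,\pm3\pi/4$, and let $\mathfrak g$ be the complex Lie algebra generated by the four Hamiltonians on $\mathcal K_n$. It consists of traceless matrices and is closed under adjoints. It contains $|A'\rangle\langle C|$, the diagonal element $Z=|A'\rangle\langle A'|-|C\rangle\langle C|$, and

$$-\frac{H_\pi}{2J}=\tfrac12|A\rangle\langle C|+|A\rangle\langle a|-\tfrac12|A'\rangle\langle C|+|A'\rangle\langle b|+\text{H.c.}$$

The components of this operator with eigenvalues $1$ and $0$ under $[Z,\cdot\,]$ also lie in $\mathfrak g$. They are

$$O_1=|A'\rangle\langle b|+\tfrac12|A\rangle\langle C|,\qquad O_0=|A\rangle\langle a|+|a\rangle\langle A| .$$

Direct calculation gives

$$[O_0,O_1]=\tfrac12|a\rangle\langle C|-\tfrac14|A'\rangle\langle A|,\qquad[O_0,[O_0,O_1]]-\tfrac34O_1=\tfrac14|A'\rangle\langle e| .$$

So $\mathfrak g$ contains $|A'\rangle\langle e|$, and hence $Z'=|A'\rangle\langle A'|-|e\rangle\langle e|/\|e\|^2$.

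Since $b=(a-e)/3$, it also contains $\frac13|A'\rangle\langle a|+\frac12|A\rangle\langle C|$. These two terms have different eigenvalues under $[Z',\cdot\,]$, so each lies in $\mathfrak g$ separately. The matrix units found so far connect all five basis vectors, and therefore $\mathfrak g=\mathfrak{sl}(5,\mathbb C)$.

We now use the theorem of Jurdjevic and Sussmann [18]. Consider a right-invariant control system on a compact, connected, semisimple Lie group, whose drift and control fields generate the Lie algebra. Then every group element is reached in one common time, using piecewise constant controls with values $\pm1$.

Here the controls are $\sqrt2\cos\phi_n$ and $\sqrt2\sin\phi_n$. Any longer time also works, because an arbitrary initial evolution can be compensated. Take $\tau_0$ to be a sufficiently large multiple of $\pi/J$. The evolution under $H_\pi$ on the complement is then the identity. For non-overlapping pairs the spaces $\mathcal K_n$ are orthogonal, so the gates act independently. ∎

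### S3. Proof of Lemma 4

The $\|\cdot\|_2$-closure $\mathcal G$ of the $\Lambda$-periodic circuits is a group. Let $\mathfrak l$ be the set of bounded measurable anti-Hermitian $O(k)$ such that $e^{sO}\in\mathcal G$ for all real $s$.

The Trotter and commutator product formulas show that $\mathfrak l$ is a Lie algebra. By dominated convergence, it is closed under bounded almost-everywhere limits. Both properties pass to $\mathfrak l_{\mathbb C}=\mathfrak l+i\mathfrak l$.

Write $(f,g)$ for the sum of all translates of $|f\rangle\langle g|$ by multiples of $\Lambda$. By Lemma 3, $(f,g)\in\mathfrak l_{\mathbb C}$ whenever $f$ and $g$ are orthogonal vectors in the same $\mathcal K_n$. If $g$ is orthogonal to all translates of $A_0$, then

$$[(A_0,p_n),(p_n,g)]=(A_0,g).$$

Starting from $(A_0,p_0)$, induction on $n$ gives $(A_0,g)\in\mathfrak l_{\mathbb C}$ for $g=p_n$ and $g=w_n$ with any $n$, and for $g=A_n$ with $n\notin\Lambda\mathbb Z$.

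Translating $g$ by one period multiplies the Bloch matrix by $e^{\pm ik}$. Thus $\chi(k)|A_0\rangle\langle g(k)|\in\mathfrak l_{\mathbb C}$ for every trigonometric polynomial $\chi$. Taking limits of Fejér means extends this to every bounded measurable $\chi$.

The $3\Lambda-1$ vectors $g(k)$ from one cell form a basis of $A_0^\perp$, except at the single point $e^{ik}=(-1)^\Lambda$, where the $w_n$ are dependent. Exclude a neighborhood of that point and then shrink it. This gives $\chi(k)|A_0\rangle\langle g|\in\mathfrak l_{\mathbb C}$ for every constant vector $g\perp A_0$.

Adjoints and commutators now produce all bounded measurable traceless matrices. Every measurable $SU(3\Lambda)$-valued function is the exponential of an anti-Hermitian one of these, so it belongs to $\mathcal G$. ∎

### S4. Proof of Lemma 5

Norms of functions here refer to $L^2(d\kappa/2\pi)$. Let $D=\lceil64\mathcal V/\epsilon^4\rceil$ and $\lambda=1/(D+1)$. Let $c_n$ be the Fourier coefficients of $f$, and let $f_D$ be its Fejér mean of degree $D$. Then $|f_D|\le1$ and

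$$\|f-f_D\|^2=\sum_n|c_n|^2\min(1,n^2\lambda^2).$$

Because $|f|=1$, we have $\|f(\cdot+z)-f\|^2\le\mathcal V|z|/\pi$. Averaging over $|z|\le\lambda$ gives

$$2\sum_n|c_n|^2\Big(1-\frac{\sin n\lambda}{n\lambda}\Big)\le\frac{\mathcal V\lambda}{2\pi}.$$

Since $1-\sin x/x\ge\frac17\min(1,x^2)$, it follows that $\|f-f_D\|^2\le\mathcal V\lambda\le\epsilon^4/64$.

By the Fejér–Riesz theorem, there is a trigonometric polynomial $g_D$ of degree at most $D$ with $|f_D|^2+|g_D|^2=1$. Define

$$\mathcal F=\begin{pmatrix}f_D&-\bar g_D\\ g_D&\bar f_D\end{pmatrix}\in SU(2).$$

Each column of $\mathcal F-\operatorname{diag}(f,\bar f)$ has squared length $2\operatorname{Re}(1-f_D\bar f)\le2|f-f_D|$. Its $L^2$ norm is therefore at most $\epsilon/2$.

Haah's decomposition theorem [19, Theorem 2] states that an $SU(2)$-valued trigonometric polynomial of degree $D'$ factorizes as

$$R_0\,\mathsf S\,R_1\,\mathsf S\cdots\mathsf S\,R_{2D'},\qquad \mathsf S=e^{-i\kappa\sigma_z/2},$$

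with constant $R_i\in SU(2)$. Since $\sigma_x\mathsf S^{-1}\sigma_x=\mathsf S$, we have

$$\mathsf SR\,\mathsf SR'=\big[\mathsf S(iR\sigma_x)\mathsf S^{-1}\big](-i\sigma_xR').$$

So $\mathcal F$ is a product of at most $2D+1$ factors of two types. A constant factor rotates all pairs $(\uparrow_j,\downarrow_j)$. A factor $\mathsf SR\mathsf S^{-1}$ rotates all pairs $(\uparrow_{j+1},\downarrow_j)$.

For $L=1$, each such pair lies in $\mathcal K_j$. Treating even and odd $j$ in turn takes two gate layers.

For $L\ge2$, a factor of the first type takes one layer. For the second type, move $\downarrow_j$ next to $\uparrow_{j+1}$ by $L-2$ signed swaps of $A$ sites, rotate, and undo the swaps. This takes $2L-3$ layers.

Every factor thus lasts at most $2L\tau_0$. The total duration is at most $2L\tau_0(2D+1)\le2L\tau_0(128\mathcal V/\epsilon^4+3)$. ∎

## References

[1] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

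[2] T. Kitagawa, E. Berg, M. Rudner, and E. Demler, Phys. Rev. B **82**, 235114 (2010).

[3] J. C. Budich, Y. Hu, and P. Zoller, Phys. Rev. Lett. **118**, 105302 (2017).

[4] J. Vidal, R. Mosseri, and B. Douçot, Phys. Rev. Lett. **81**, 5888 (1998).

[5] H. Li, Q. Liang, Z. Dong, H. Wang, W. Yi, J.-S. Pan, and B. Yan, arXiv:2401.03611.

[6] G. Cáceres-Aravena, P. Vildoso, H. Drüeke, and R. A. Vicencio, arXiv:2607.10415.

[7] S. Malikis and V. Cheianov, arXiv:2104.02751.

[8] A. Makarevich, M. Mazanov, A. A. Stepanenko, and M. A. Gorlach, arXiv:2612.38197.

[9] D. Kang and N. Nagaosa, arXiv:2612.21753.

[10] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994). For uniform flux in the rhombic chain, see A. A. Lopes and R. G. Dias, Phys. Rev. B **84**, 085124 (2011).

[11] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).

[12] L. Qiu, Y. Zhang, and C.-K. Li, SIAM J. Matrix Anal. Appl. **27**, 507 (2005).

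[13] S. Albeverio and A. K. Motovilov, arXiv:2011.02778.

[14] D. Devulapalli *et al.*, arXiv:2505.16948.

[15] T. J. Osborne and N. Linden, Phys. Rev. A **69**, 052315 (2004); H. L. Haselgrove, Phys. Rev. A **72**, 062326 (2005).

[16] Y. Ke, S. Hu, B. Zhu, J. Gong, Y. Kivshar, and C. Lee, arXiv:2005.01227.

[17] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed. (Springer, 2006).

[18] V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12**, 313 (1972), Sec. 7.

[19] J. Haah, Quantum **3**, 190 (2019), arXiv:1806.10236.
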